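# The Exact Complexity of Influence Spread on Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known algorithms for exact influence spread in the independent cascade model take $2^{O(w^2)}n$ operations on directed graphs of pathwidth or treewidth $w$. We give an algorithm that uses $w!\,2^{O(w)}n$ operations, and we show that time $w^{(1-\varepsilon)w}n^{O(1)}$ is impossible under the Strong Exponential Time Hypothesis (SETH). Under SETH the dependence on the width is therefore $w^{(1\pm o(1))w}$.

The algorithm rests on a signed sum over activation orders that does not use reachability. It applies to arbitrary local monotone activation rules, including the general threshold model. It also counts the stable models of normal logic programs, for which the previous bound was doubly exponential. Finally, we give deterministic approximation schemes for globally optimal influence maximization. For the independent cascade model the running time is $2^{\mathrm{poly}(w/\varepsilon)}$ times a fixed polynomial.

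## 1. Background

In the *independent cascade* (IC) model [14], each arc $uv$ of a simple directed graph on $n$ vertices is *live* independently with probability $p_{uv}$. A vertex is *active* if a live path reaches it from the seed set $S$. Given weights $c_v\ge0$ (by default $1$), the *influence spread* is
$$\sigma(S)=\sum_v c_v\Pr[v\text{ is active}].$$
We count the seeds themselves, which makes no difference for exact evaluation. *Influence maximization* asks for a set attaining $\mathrm{OPT}=\max_{|S|\le k}\sigma(S)$. Widths of directed graphs refer to the underlying undirected graph.

**Exact evaluation.** Computing $\sigma$ is #P-hard [6], although each activation probability has a randomized approximation scheme [7]. Maehara, Suzuki and Ishihata [17] gave an exact algorithm. Nakamura and Nishino [19] improved it to linear time on graphs of pathwidth $w$, with a factor $w^22^{w^2}$, and asked about treewidth and about computing all marginal gains at once.

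Požar [20] answered both questions with $2^{O(w^2)}n$ operations. He also showed that a separator summary that preserves reachability needs $2^{\Omega(w^2)}$ states.

For *undirected* reliability, $2^{O(w\log w)}n$ operations suffice, because a partition of the separator is an adequate summary (see [10]). Mannens and Nederlof [18] ruled out time $2^{o(w\log w)}n^{O(1)}$ for counting connected spanning subgraphs, under the Exponential Time Hypothesis (ETH).

**Logic programs.** Whether a normal program of treewidth $w$ has a stable model can be decided in time $2^{O(w\log w)}$ times a polynomial [8], and this is optimal under ETH [12]. For *counting* stable models, the best general bound we know is $2^{2^{O(w)}}$ times a polynomial [13]. Hecher [12] gives a count-preserving translation of width $O(w^2)$ for a subclass of programs.

**Maximization.** For IC, the greedy algorithm achieves ratio $1-1/e$. For general thresholds, even a factor $n^{1-\varepsilon}$ is NP-hard [14]. Exact IC maximization is NP-hard already for treewidth one (see [20]). Bharathi, Kempe and Salek [5] gave a fully polynomial approximation scheme on trees, and remarked without details that it extends to bounded treewidth.

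## 2. Results

Throughout, a tree decomposition of width at most $w\ge2$ with $O(n)$ bags is given. Otherwise, one of width at most $2\,\mathrm{tw}+1$ can be found in time $2^{O(\mathrm{tw})}n$ [15]. Inputs are rational, and all numbers that we compute have polynomial bit length.

**Theorem 1.** In the IC model, $\sigma(S)$, all activation probabilities, and all marginal gains $\sigma(S\cup\{v\})-\sigma(S)$ can be computed exactly with $w!\,2^{O(w)}n$ operations in total.

**Theorem 2.** Assume SETH and let $\varepsilon>0$. No algorithm computes $\sigma(S)$ in time $w^{(1-\varepsilon)w}n^{O(1)}$. This holds even for one seed, symmetric graphs with all probabilities $1/2$, and a given path decomposition of width $w$. Under ETH, time $2^{o(w\log w)}n^{O(1)}$ is impossible.

Both theorems also hold for two-terminal reliability, the probability that $s$ reaches $t$. On planar digraphs, where $w=O(\sqrt n)$, Theorem 1 gives time $2^{O(\sqrt n\log n)}$. The bound $2^{O(w^2)}$ gives only $2^{O(n)}$ there.

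### Rule systems

Theorem 1 is a special case of a result about least fixed points. A *rule system* on a vertex set $V$ consists of $m$ rules. A rule $r$ has

- a *scope* $B_r\subseteq V$ and a *head* $h_r\in B_r$;
- a table of numbers $a_r(X,Y)\in[0,1]$, for $X,Y\subseteq B_r$, that is nondecreasing in $Y$.

For $X,Y\subseteq V$ we write $a_r(X,Y)$ for $a_r(X\cap B_r,Y\cap B_r)$. The *graph* of the system joins two vertices when they share a scope, and $w$ refers to this graph.

Each rule draws an independent uniform threshold $\theta_r\in(0,1]$. The map
$$\Gamma_X(Y)=\{h_r: a_r(X,Y)\ge\theta_r\}$$
is monotone in $Y$. We call $X$ *stable* if it is the least fixed point of $\Gamma_X$.

The system is *monotone* if no table depends on $X$. There is then exactly one stable set, the final set of active vertices. A seed $v$ is a rule with scope $\{v\}$ and $a\equiv1$, and $\sigma$ is defined as before.

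There are three main examples.

- **IC.** Each arc $uv$ gives a rule with scope $\{u,v\}$, head $v$ and $a(Y)=p_{uv}[u\in Y]$.
- **General threshold model** [14]. Each vertex $v$ has one rule, an arbitrary monotone function of its in-neighbours. Suppose the network has treewidth $t$ and in-degree at most $d$. Adding the in-neighbours of each vertex to its bags shows that we can take $w<(t+1)(d+1)$.
- **Normal logic programs.** A rule "$h\leftarrow P,\ \text{not }Q$" has $a(X,Y)=[P\subseteq Y][Q\cap X=\emptyset]$. The stable sets are the stable models [11], and the graph is the primal graph.

Define the generating polynomial
$$Z(\lambda,\mu)=\sum_{X\subseteq V}\Pr[X\text{ is stable}]\prod_{v\in X}\lambda_v\prod_{v\notin X}\mu_v .$$

**Theorem 3.** For every rule system, one can construct in time $w!\,2^{O(w)}(n+m)$ an arithmetic circuit that computes $Z$ from $\lambda$, $\mu$ and the table entries. Consequently, that many operations suffice

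1. to compute the quantities of Theorem 1 for any monotone system;
2. to count the stable models of a normal program of primal treewidth $w$.

The next theorem concerns the global optimum rather than the greedy solution.

**Theorem 4.** Let $0<\varepsilon\le1/2$ and $1\le k\le n$. For a monotone system of input length $|I|$, a set $S$ with $|S|\le k$ and $\sigma(S)\ge(1-\varepsilon)\mathrm{OPT}$ can be found deterministically in time $f\cdot|I|^{O(1)}$. The exponent of $|I|$ is an absolute constant, and one may take

- (a) $f=(k/\varepsilon)^{w^{O(w)}}$ in general;
- (b) $f=(1/\varepsilon)^{w^{O(w)}}$ if $\sigma$ is submodular;
- (c) $f=2^{(w/\varepsilon)^{O(1)}}$ in the IC model.

For each fixed $w$, part (a) is a fully polynomial scheme that needs no submodularity. We do not claim that the running times in Theorem 4 are optimal.

### The main idea

An activation order certifies that a set becomes active, and decision algorithms have long used such orders [4, 8]. They do not directly give counting algorithms, because one outcome has many valid orders. We allow ties and give each order a sign. Two cancellations then occur.

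1. The signs of the valid orders of a stable set sum to exactly $1$.
2. Although the sign depends on the whole order, a vertex can be summed out by looking at only one bag.

We therefore never store the distribution of reachability relations, and the state lower bound of [20] does not apply. Related alternating sums appear in the enumeration of acyclic digraphs [21], in Stanley's reciprocity theorem [23], and in the reliability formula of Satyanarayana and Prabhakar [22].

## 3. The exact algorithm

### 3.1 A signed sum over activation orders

An *ordered partition* $\pi=(A_1,\dots,A_j)$ of $X$ is a sequence of disjoint nonempty blocks with union $X$. Write $|\pi|=j$, and let $\pi_{<v}$ be the union of the blocks before the one containing $v$. The empty set has one ordered partition, with no blocks.

Fix the thresholds. Call $\pi$ *valid* if $v\in\Gamma_X(\pi_{<v})$ for all $v\in X$.

**Lemma 5.** For every $X\subseteq V$,
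$$[X\text{ is stable}]=[\Gamma_X(X)\subseteq X]\sum_{\pi\text{ valid}}(-1)^{|X|-|\pi|}.$$

*Proof.* Write $\Gamma=\Gamma_X$. If $\Gamma(X)\not\subseteq X$, both sides vanish, so assume $\Gamma(X)\subseteq X$.

For $Y\subseteq X$, let $\overline Y$ be the least superset of $Y$ with $\Gamma(\overline Y)\subseteq\overline Y$. Then $\overline Y\subseteq X$, and $\overline\emptyset$ is the least fixed point of $\Gamma$. Let $\gamma(Y)$ be the sum of $\prod_i(-1)^{|A_i|-1}$ over the ordered partitions $(A_1,\dots,A_j)$ of $X\setminus Y$ that satisfy
$$A_i\subseteq\Gamma(Y\cup A_1\cup\dots\cup A_{i-1})\quad\text{for all }i.$$
We prove $\gamma(Y)=[\overline Y=X]$ by downward induction on $|Y|$. The case $Y=\emptyset$ is the lemma.

Clearly $\gamma(X)=1$. For $Y\ne X$, put $\Delta=\Gamma(Y)\setminus Y$, a subset of $X\setminus Y$. Choosing the first block gives
$$\gamma(Y)=\sum_{\emptyset\ne A\subseteq\Delta}(-1)^{|A|-1}\gamma(Y\cup A).$$
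If $\Delta=\emptyset$, then $\gamma(Y)=0$ and $\overline Y=Y\ne X$. Otherwise, every $A\subseteq\Delta$ satisfies $\overline{Y\cup A}=\overline Y$. By induction, each $\gamma(Y\cup A)$ in the sum equals $[\overline Y=X]$, and the signs sum to $1$. ∎

For fixed $X$ and $\pi$, the event "$\Gamma_X(X)\subseteq X$ and $\pi$ is valid" imposes one condition on each vertex. That condition involves only the rules with this vertex as head, so the conditions are independent. Put
$$q_v(X,Y)=\prod_{r:\,h_r=v}\bigl(1-a_r(X,Y)\bigr)=\Pr[v\notin\Gamma_X(Y)].$$
Taking expectations in Lemma 5 gives
$$\Pr[X\text{ is stable}]=\sum_{\pi}(-1)^{|X|-|\pi|}\prod_{v\notin X}q_v(X,X)\prod_{v\in X}\bigl(1-q_v(X,\pi_{<v})\bigr),\tag{1}$$
where $\pi$ now ranges over all ordered partitions of $X$.

### 3.2 Local factors

A *state* on $U\subseteq V$ is a triple $s=(X,\pi,D)$, where $D\subseteq X\subseteq U$ and $\pi$ is an ordered partition of $X$. Write $|s|=|\pi|$, and let $\Omega(U)$ be the set of states on $U$. An $x$-element set has at most $2^xx!$ ordered partitions, so
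$$|\Omega(U)|\le 6^{|U|}\,|U|!.$$
The restriction $s|_K$ intersects $X$, $D$ and all blocks with $K$, and deletes empty blocks. A *factor* with scope $K$ is a function on $\Omega(K)$. We evaluate it on states of larger sets by restriction.

Define
$$\phi_v(s)=\begin{cases}\mu_v&v\notin X,\\-\lambda_v&v\in X\setminus D,\\ \lambda_v&v\in D,\end{cases}\qquad
\phi_r(s)=\begin{cases}1-a_r(X,X)&h_r\notin X,\\1&h_r\in X\setminus D,\\1-a_r(X,\pi_{<h_r})&h_r\in D.\end{cases}$$
These are factors with scopes $\{v\}$ and $B_r$. Expand the last product in (1), and let $D$ be the set of vertices at which the term $-q_v$ is chosen. This gives
$$Z=\sum_{s\in\Omega(V)}(-1)^{|s|}\prod_v\phi_v(s)\prod_r\phi_r(s).\tag{2}$$

Only the sign $(-1)^{|s|}$ is not local. The next lemma shows that this does no harm.

### 3.3 Summing out a vertex

For a factor $f$ with scope $K\ni v$, define a factor with scope $K-v$ by
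$$(E_vf)(s)=\sum_{t\in\Omega(K):\ t|_{K-v}=s}(-1)^{|t|-|s|}f(t).$$

**Lemma 6.** If $v\in K\subseteq U$ and $s\in\Omega(U-v)$, then
$$\sum_{s'\in\Omega(U):\ s'|_{U-v}=s}(-1)^{|s'|-|s|}f(s'|_K)=(E_vf)(s|_{K-v}).$$

*Proof.* Fix $t\in\Omega(K)$ extending $s|_{K-v}$. We compare the coefficients of $f(t)$ on the two sides.

Suppose that, in $t$, the vertex $v$ is outside $X$ or shares a block with another vertex. Then exactly one $s'$ restricts to both $s$ and $t$. No block is created on either side, so both coefficients are $1$.

Otherwise $\{v\}$ is a block of $t$, and the coefficient on the right is $-1$. In $s'$, the vertex $v$ must lie strictly after all its predecessors in $t$ and strictly before all its successors in $t$. Suppose $j$ blocks of $s$ lie in this range. None of them meets $K$. Then $v$ can join one of these $j$ blocks, with sign $+1$, or form a new block in one of $j+1$ positions, with sign $-1$. The total is $-1$. ∎

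### 3.4 Proof of Theorems 3 and 1

Root the tree decomposition. Let $\mathrm{top}(v)$ be the highest bag containing $v$, and order the vertices by a postorder of their top bags.

We maintain a set $U$ of remaining vertices and a list of factors such that
$$Z=\sum_{s\in\Omega(U)}(-1)^{|s|}\prod_f f(s),$$
and such that every scope lies in $U$ and in some bag. Initially this holds by (2), because each scope is a clique.

To eliminate the next vertex $v$, multiply all factors whose scope contains $v$ into a single factor $f$, and replace them by $E_vf$. The other factors do not depend on $v$, so Lemma 6 preserves the formula for $Z$.

If a remaining vertex $u$ shares a bag with $v$, then $\mathrm{top}(u)$ is $\mathrm{top}(v)$ or an ancestor of it. Hence $u\in\mathrm{top}(v)$. So the scope of $f$ lies in $\mathrm{top}(v)$, and $f$ has at most $6^{w+1}(w+1)!$ entries.

There are $2n+m$ initial and new factors in all, and each is multiplied in once. Each entry of $f$ is used once in $E_vf$. At the end $U=\emptyset$, and $Z$ is a product of scalars. This gives a circuit of size $O(6^w(w+1)!\,(n+m))$, and indexing the states costs a further factor $\mathrm{poly}(w)$.

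Every gate computes a multilinear integer polynomial in the inputs, whose coefficients have absolute sum at most $2^{O(n\log n+m)}$. Bit lengths are therefore polynomial.

*Monotone systems.* Give each vertex $v$ a rule with scope $\{v\}$ and constant value $x_v$, and put $\mu=1$. At $x=\mathbf 1_S$ and $\lambda=1$, the derivative $\partial Z/\partial\lambda_v$ is the activation probability of $v$. By the Baur–Strassen theorem [3], all first derivatives of a circuit can be computed with a constant-factor increase in size.

Next, substitute $\lambda_v=1+c_vz$ and compute modulo $z^2$. The coefficient of $z$ is a multilinear polynomial $F(x)$ with $F(\mathbf 1_S)=\sigma(S)$. For $v\notin S$,
$$\frac{\partial F}{\partial x_v}(\mathbf 1_S)=\sigma(S\cup\{v\})-\sigma(S).$$
A second use of Baur–Strassen gives all marginal gains. This way of obtaining the gains is due to Požar [20]. In the IC model $m=O(wn)$, which proves Theorem 1.

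*Normal programs.* The number of stable models is $Z(1,1)$. An integrity constraint "$\leftarrow$ body" is written as "$u\leftarrow$ body, not $u$" with a fresh atom $u$. Doing this for all constraints raises the width by at most one. ∎

**Remarks.** For a monotone system, setting suitable $\lambda_v$ or $\mu_v$ to $0$ gives the probability of any partial observation of the cascade. Setting all $\lambda_v=z$ and interpolating gives the whole distribution of the cascade size.

Theorem 1 also holds for the *linear threshold* model, with $w$ the width of the network itself and no bound on degrees. There the arcs into $v$ contribute $1-\sum_{u\in Y}b_{uv}$ to $q_v$. This is obtained from $\prod_{u\in Y}(1-\xi_vb_{uv})$ by reducing modulo $\xi_v^2$ and then setting $\xi_v=1$. So we run the IC algorithm with $p_{uv}=\xi_vb_{uv}$, modulo all $\xi_v^2$. The variable $\xi_v$ occurs only in factors whose scope contains $v$, so it can be set to $1$ when $v$ is eliminated. Each table entry then has at most $2^{w+1}$ coefficients.

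## 4. The lower bound

SETH states that for every $\delta>0$ there is a $\kappa$ such that $\kappa$-SAT on $N$ variables cannot be solved in time $O(2^{(1-\delta)N})$. ETH implies that 3-SAT cannot be solved in time $2^{o(N)}$.

Fix $\kappa$. We reduce $\kappa$-SAT to polynomially many evaluations of $\sigma$ on graphs of pathwidth $(1+o(1))N/\log_2N$. The first step follows the variable grouping of Lokshtanov, Marx and Saurabh [16], with a growing number of colours. The link between colourings and connectivity also underlies [18].

**Step 1: from satisfiability to list colouring.** For large $N$, put
$$b=\bigl\lfloor\log_2(N/\log_2^2N)\bigr\rfloor,\qquad g=\lceil N/b\rceil,\qquad q=2^b+\kappa .$$
Split the variables into $g$ groups of size $b$, adding dummy variables if needed. The $q$ colours are the strings in $\{0,1\}^b$ and extra colours $\beta_1,\dots,\beta_\kappa$. The graph $H$ has one *group vertex* for each group, with list $\{0,1\}^b$.

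Consider a clause, and let $x_1,\dots,x_\ell$ with $\ell\le\kappa$ be the vertices of the groups that it meets. For each assignment $(\alpha_1,\dots,\alpha_\ell)$ to these groups that falsifies the clause, add a *gadget* consisting of

- vertices $y_1,\dots,y_\ell$, where $y_i$ is adjacent to $x_i$ and has list $\{\alpha_i,\beta_i\}$;
- a vertex $z$, adjacent to all the $y_i$, with list $\{\beta_1,\dots,\beta_\ell\}$.

If every $x_i$ has colour $\alpha_i$, then every $y_i$ must take $\beta_i$, and $z$ cannot be coloured. If some $x_i$ has another colour, give $y_i$ the colour $\alpha_i$, give each other $y_j$ the colour $\beta_j$, and give $z$ the colour $\beta_i$.

Hence the number $L$ of proper list colourings of $H$ is positive exactly when the formula is satisfiable. The graph $H$ has $h=N^{O(\kappa)}$ vertices.

**Step 2: from list colourings to connected subgraphs.** Form a graph $J$ by adding to $H$ a clique of $q$ *palette* vertices, one for each colour, and joining each vertex of $H$ to the palette vertices in its list. Let $E_2$ be the set of these joining edges, and $E_1$ the set of all other edges. Put
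$$C(x,y)=\sum_{A\subseteq E(J):\ (V(J),A)\text{ connected}}x^{|A\cap E_1|}y^{|A\cap E_2|}.$$

**Lemma 7.** The coefficient of $y^h$ in $C(-1,y)$ is $(-1)^{q-1}(q-1)!\,L$.

*Proof.* Let $\mathrm{comp}(A)$ be the number of components of $(V(J),A)$. For a positive integer $Q$, expanding the products gives the Fortuin–Kasteleyn identity [9]:
$$\sum_{\varphi:V(J)\to[Q]}\ \prod_{uv\in E_1}\bigl(1-[\varphi_u=\varphi_v]\bigr)\prod_{uv\in E_2}\bigl(1+y[\varphi_u=\varphi_v]\bigr)=\sum_{A\subseteq E(J)}Q^{\mathrm{comp}(A)}(-1)^{|A\cap E_1|}y^{|A\cap E_2|}.$$
A map $\varphi$ contributes on the left only if it is proper on $H$ and injective on the palette. Each vertex of $H$ then agrees with at most one palette vertex. So $\varphi$ contributes $1$ to the coefficient of $y^h$ if every vertex of $H$ agrees with a palette vertex in its list, and $0$ otherwise.

The coefficient of $y^h$ is therefore $Q(Q-1)\cdots(Q-q+1)\,L$. This holds for all positive integers $Q$, so it is an identity of polynomials in $Q$. Now compare the coefficients of $Q^1$. ∎

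**Step 3: from connected subgraphs to influence spread.** In a symmetric IC instance, the set reached from $s$ has the same law as the component of $s$ in undirected percolation. Indeed, an exploration from $s$ tests each pair of vertices in at most one direction. So we may work with undirected graphs whose edges are live with probability $1/2$.

Attaching a new leaf to a vertex $t$ increases $\sigma(\{s\})$ by $\frac12\Pr[s\leftrightarrow t]$. Two evaluations of $\sigma$ thus give $\Pr[s\leftrightarrow t]$.

An *$i$-bundle* between two vertices consists of $i$ internally disjoint paths of length two. It fails to connect its ends with probability $(3/4)^i$. Construct $G_{i,j,\ell}$ from $J$ as follows:

- replace each edge of $E_1$ by an $i$-bundle;
- replace each edge of $E_2$ by a $j$-bundle;
- join a new vertex $t$ to every vertex of $J$ by an $\ell$-bundle.

Fix $s\in V(J)$, and let $K$ be the set of vertices of $J$ joined to $s$ by live paths avoiding $t$. The law of $K$ does not depend on $\ell$, and
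$$\Pr[s\not\leftrightarrow t]=\sum_{u=1}^{|V(J)|}\Pr[|K|=u]\,(3/4)^{\ell u}.$$
The values $\ell=1,\dots,|V(J)|$ give an invertible Vandermonde system. Solving it yields
$$\Pr[K=V(J)]=(3/4)^{i|E_1|+j|E_2|}\;C\bigl((4/3)^i-1,\ (4/3)^j-1\bigr).$$
The values $1\le i,j\le|E(J)|+1$ determine $C$ by interpolation, and Lemma 7 then gives $L$. The number of queries, their sizes and the remaining work are all $N^{O(\kappa)}$.

**Step 4: the width.** Put the group vertices, the palette and $t$ in every bag. Give each gadget an interval of bags containing its at most $\kappa+1$ vertices, with the intervals disjoint. Give each bundle midpoint, and the extra leaf, a bag of its own. If the midpoint is adjacent to a gadget, place that bag in the gadget's interval.

This is a path decomposition of width at most
$$w=g+q+\kappa+2=(1+o(1))\,N/\log_2N,$$
so $w\log_2w=(1+o(1))N$.

An algorithm running in time $w^{(1-\varepsilon)w}n^{O(1)}$ would solve $\kappa$-SAT in time $2^{(1-\varepsilon+o(1))N}$ for every $\kappa$, contradicting SETH. An algorithm running in time $2^{o(w\log w)}n^{O(1)}$ would solve 3-SAT in time $2^{o(N)}$. This proves Theorem 2. ∎

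## 5. Influence maximization

We first give algorithms whose running time depends on $k$. We then reduce submodular instances to the case $k=O(w/\varepsilon)$. For that reduction, we allow a set $F$ of *free seeds*, which are always active and are not charged to the budget.

For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ with a neighbour in $U$. We use a binary hierarchy of subsets of $V$, with the singletons as leaves and $V$ as root. Its internal nodes are called *clusters*.

To build it, let $U_t$ be the set of vertices whose top bag is the bag $t$ or lies below $t$. Form $U_t$ by merging the nonempty sets of the children of $t$ one at a time, and then adding the vertices with top bag $t$ one at a time. Every cluster $U$ formed at $t$ has $\partial U$ inside the bag $t$. In particular, $|\partial U|\le w+1$.

### 5.1 Representative seed sets

Let $U$ be a cluster and $\mathcal F$ a family of $j$-element subsets of $U$, with $j\le k$. A subfamily is *$\delta$-representative* if for every $S\in\mathcal F$ it contains a set $S'$ such that
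$$\sigma(S'\cup T)\ge\sigma(S\cup T)-\delta\,\mathrm{OPT}\quad\text{for all }T\subseteq V\setminus U\text{ with }|T|\le k-j.\tag{3}$$

**Lemma 8.** Let $0<\delta\le1/2$. In time $2^{O(w^2)}\mathrm{poly}(|I|,|\mathcal F|,1/\delta)$ one can find a $\delta$-representative subfamily of size

1. $(1/\delta)^{w^{O(w)}}$ for any monotone system;
2. $2^{O(w^4(k+w)^2/\delta^2)}$ in the IC model.

*Proof of 1.* Put $\mu=1$ and $\lambda_v=1+c_vz$, and work modulo $z^2$. Eliminate only the vertices of $U$, as in Section 3.4. Scopes still lie in bags, because for each $v\in U$ the cluster contains all vertices whose top bag is strictly below $\mathrm{top}(v)$.

The factors that met $U$ combine into one factor on $\partial U$, which depends on $S$ but not on $T$. The other factors depend on $T$ but not on $S$. Taking the coefficient of $z$ gives
$$\sigma(S\cup T)=\langle\tau(S),\psi(T)\rangle,$$
where $\tau(S)$ is the computed table. It is a rational vector of dimension $d=2|\Omega(\partial U)|=w^{O(w)}$.

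Choose $S_1,\dots,S_e\in\mathcal F$ whose vectors form a basis of the span of $\tau(\mathcal F)$, in which every vector of $\tau(\mathcal F)$ has coordinates in $[-2,2]$. This is an approximate barycentric spanner [2]. To find it, start with any basis from $\tau(\mathcal F)$. While some vector has a coordinate of absolute value above $2$, exchange it for the corresponding basis vector. Each exchange more than doubles the volume, so the number of exchanges is polynomial in $d$ and the bit length.

Divide $[-2,2]^e$ into cells of side $\delta/d$, and keep one set from each occupied cell. If $S$ and $S'$ share a cell, then
$$|\sigma(S\cup T)-\sigma(S'\cup T)|\le\frac\delta d\sum_{i=1}^e\sigma(S_i\cup T)\le\delta\,\mathrm{OPT},$$
because each $S_i\cup T$ is feasible. At most $(4d/\delta+1)^d$ sets are kept.

*Proof of 2.* Put $B=\partial U$ and $M=(k+w+1)\max_v\sigma(\{v\})$. By subadditivity,
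$$\sigma(S\cup B)\le M\le(k+w+1)\,\mathrm{OPT}.$$
We may assume $M>0$, since otherwise $\sigma\equiv0$.

Call an arc *inner* if it has an endpoint in $U$, and *outer* otherwise. For $A\subseteq B$ and $H\subseteq B\times B$, let $R_S(A,H)$ be the random set reached from $S\cup(F\cap U)\cup A$ along live inner arcs and the arcs of $H$. The *profile* of $S$ consists of the $2^{O(w^2)}$ numbers
$$g_S(A,H)=\frac1M\sum_{v\in U}c_v\Pr[v\in R_S(A,H)],\qquad h_S(A,H,Y)=\Pr[R_S(A,H)\cap Y\ne\emptyset],$$
where $Y\subseteq B$. Theorem 3 computes each of them, since $B$ lies in a bag.

Put $\eta=\delta/(2(k+w+1))$. Keep a maximal subfamily whose profiles are pairwise more than $\eta$ apart in the maximum norm.

*The subfamily is representative.* Suppose the profiles of $S$ and $S'$ are within $\eta$. Fix $T$ and condition on the outer arcs. Let $A$ be the set of vertices of $B$ reached from $T\cup(F\setminus U)$ along live outer arcs, and let $H$ be the outer reachability relation on $B$. Paths of length zero are allowed.

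With seeds $S\cup T$, the active vertices in $U\cup B$ are exactly $R_S(A,H)$. So replacing $S$ by $S'$ changes the expected active weight in $U$ by at most $\eta M$.

For $v\notin U$, let $Y_v$ be the set of vertices of $B$ that reach $v$ along live outer arcs. Then $v$ is active exactly when $T\cup(F\setminus U)$ reaches it along outer arcs, or $R_S(A,H)$ meets $Y_v$. Its conditional activation probability changes by at most $\eta[Y_v\ne\emptyset]$. The expected total weight of the vertices with $Y_v\ne\emptyset$ is at most $\sigma(B)\le M$.

The total change is at most $2\eta M\le\delta\,\mathrm{OPT}$.

*The subfamily is small.* Fix the live inner arcs. The Boolean function $(A,H)\mapsto[v\in R_S(A,H)]$ is determined by the inner reachability relation on $B\cup\{v\}$, together with the subset of $B\cup\{v\}$ reached from $S\cup(F\cap U)$ along inner arcs. So it belongs to a fixed set of $2^{O(w^2)}$ functions that does not depend on $S$ or $v$. The same holds for $(A,H,Y)\mapsto[R_S(A,H)\cap Y\ne\emptyset]$.

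Thus $h_S$ is a convex combination of $2^{O(w^2)}$ fixed Boolean vectors. So is $g_S$, if we include the zero vector, because its nonzero functions have total coefficient at most $\sigma(S\cup B)/M\le1$.

We now use the sampling argument of [1]. By Hoeffding's inequality and a union bound over the coordinates, each such convex combination is within $\eta/2$ of an average of $O(w^2/\eta^2)$ of the fixed vectors. All profiles therefore lie in $2^{O(w^4/\eta^2)}$ balls of radius $\eta/2$, and each ball contains at most one kept profile. ∎

### 5.2 Dynamic programming

Set $\delta=\varepsilon/k$. For each node $U$ of the hierarchy, let $\mathcal F(U,1)$ consist of all singletons in $U$.

For $2\le j\le k$ and a cluster $U$, collect all unions $S_1\cup S_2$ with $S_i\in\mathcal F(U_i,j_i)$. Here $U_1,U_2$ are the two children of any cluster contained in $U$, and $j_1,j_2\ge1$ satisfy $j_1+j_2=j$. Let $\mathcal F(U,j)$ be a $\delta$-representative subfamily of this collection, with respect to $U$. For leaves and $j\ge2$, the family is empty.

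**Claim.** For every $j$-element set $S\subseteq U$, some $S'\in\mathcal F(U,j)$ satisfies (3) with $(j-1)\delta$ in place of $\delta$.

*Proof.* Use induction on $j$; the case $j=1$ is trivial. For $j\ge2$, the children of the smallest cluster containing $S$ split it into nonempty parts $S_1,S_2$ of sizes $j_1,j_2$.

Replace $S_1$ by its representative $S_1'$, with outside seeds $S_2\cup T$. Then replace $S_2$ by $S_2'$, with outside seeds $S_1'\cup T$. Finally, replace $S_1'\cup S_2'$ by its representative in $\mathcal F(U,j)$. None of these choices depends on $T$. The total loss is at most
$$\bigl((j_1-1)+(j_2-1)+1\bigr)\,\delta\,\mathrm{OPT}=(j-1)\,\delta\,\mathrm{OPT}.\qquad∎$$

The best set in $\mathcal F(V,k)$ is therefore $(1-\varepsilon)$-optimal. Each collection has size polynomial in $n$ and in the bound of Lemma 8. This proves Theorem 4(a). For IC it also gives running time
$$2^{(kw/\varepsilon)^{O(1)}}|I|^{O(1)}.\tag{4}$$

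### 5.3 Removing the dependence on the budget

Assume now that $\sigma$ is submodular, as it is in the IC model [14]. We spend $\varepsilon k$ extra seeds on separators, solve the resulting small problems, and then discard the excess seeds.

A *marking* is a set of clusters that contains $V$ and in which each marked cluster $U$ has at most two maximal marked proper subclusters. The *region* $P_U$ is $U$ minus these subclusters. The regions partition $V$.

Let $F_U$ be the union of $\partial U$ and the boundaries of these subclusters. Let $\sigma_U(S)$ be the expected active weight in $P_U$ when the seeds are $S\cup F_U$. For all sets $O$ and $S_U$, with $U$ ranging over the marked clusters,
$$\sigma(O)\le\sum_U\sigma_U(O\cap P_U),\qquad \sigma\Bigl(\bigcup_U(S_U\cup\partial U)\Bigr)\ge\sum_U\sigma_U(S_U).\tag{5}$$
The second inequality is monotonicity. For the first, note that every neighbour of a vertex of $P_U\setminus F_U$ lies in $P_U\cup F_U$. Fix the thresholds. By induction on the activation time, every vertex of $P_U$ activated by $O$ is also activated by $(O\cap P_U)\cup F_U$.

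Put $k_0=\lceil2(w+1)/\varepsilon\rceil$. The algorithm has three steps.

1. Consider each of the $O(n^3)$ choices of a cluster $U$ and at most two disjoint proper subclusters, and each budget $0\le j\le\min(2k_0,n)$. Use Section 5.2 to find a $(1-\varepsilon)$-optimal set of at most $j$ seeds for $\sigma_U$. This is an instance with free seeds $F_U$ and zero weights outside $P_U$.
2. Find a marking and budgets $j_U$ that maximize the sum of the values from step 1, subject to $\sum_U(j_U+|\partial U|)\le(1+\varepsilon)k$. Let $S^+$ be the union of the chosen seed sets and the boundaries of the marked clusters.
3. While more than $k$ seeds remain, delete one whose removal decreases $\sigma$ least.

Step 2 is a polynomial-time dynamic program. Its state is a marked cluster and an integer bound on the total cost of that cluster and those marked below it. A transition chooses the at most two maximal marked subclusters and divides the budget.

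*A good marking exists.* Let $O$ be optimal. Going up the hierarchy, mark a cluster whenever it contains at least $k_0$ vertices of $O$ that lie in no cluster marked so far. It then contains fewer than $2k_0$ such vertices, since each child contributes fewer than $k_0$. At most $k/k_0$ clusters are marked.

Next, mark the lowest common ancestors of pairs of marked clusters, which adds at most $k/k_0$ clusters, and mark $V$. Each child of a marked cluster now contains at most one maximal marked cluster, so this is a marking. Each region contains fewer than $2k_0$ vertices of $O$.

Since $\partial V=\emptyset$, the budgets $j_U=|O\cap P_U|$ have total cost at most
$$k+2(k/k_0)(w+1)\le(1+\varepsilon)k.$$
By (5), step 2 therefore returns a set with $|S^+|\le(1+\varepsilon)k$ and $\sigma(S^+)\ge(1-\varepsilon)\mathrm{OPT}$.

*Discarding seeds costs little.* Submodularity gives $\sum_{v\in S}\bigl(\sigma(S)-\sigma(S-v)\bigr)\le\sigma(S)$. So a deletion from $S$ in step 3 retains at least a fraction $1-1/|S|$ of the value. These fractions telescope, and the final value is at least
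$$\frac{1-\varepsilon}{1+\varepsilon}\,\mathrm{OPT}\ge(1-2\varepsilon)\,\mathrm{OPT}.$$

Finally, replace $\varepsilon$ by $\varepsilon/2$. All calls in step 1 have budget $O(w/\varepsilon)$, so Theorem 4(a) gives part (b), and (4) gives part (c). ∎
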